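\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hadwiger's conjecture for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all but finitely many distance-regular graphs, and hence all but
finitely many strongly regular graphs, satisfy Hadwiger's conjecture. The
conjecture was disproved in 2026 by complements of triangle-free graphs.
Complements of triangle-free strongly regular graphs, whose known instances were
treated by Costa, Luu, Wood and Yip (2025), form the tightest case of our proof.
We settle this case by a result that requires no regularity: if a large graph on
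$n$ vertices has maximum degree at most $n^{4/5}$, and nonadjacent vertices have
at most $\sqrt n$ common neighbors, then its complement has a complete minor of
order $\lceil n/2\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hadwiger number} $h(G)$ of a graph $G$ is the largest number of
disjoint connected vertex sets (\emph{branch sets}) that are pairwise joined by
edges. Hadwiger~\cite{hadwiger} conjectured that $h(G)\ge\chi(G)$, where
$\chi$ denotes the chromatic number.

A connected graph of diameter $D$ is \emph{distance-regular} if, whenever $x$ and
$y$ are at distance $i$, the numbers $c_i$ and $b_i$ of neighbors of $y$ at
distance $i-1$ and $i+1$ from $x$ depend only on $i$. We write $n$ for the number
of vertices, $k=b_0$ for the degree, $\lambda=k-1-b_1$, and $\mu=c_2$. The case
$D=2$ gives the connected, noncomplete \emph{strongly regular} graphs. Our main
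result is the following.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that $h(G)\ge\chi(G)$ for every distance-regular
graph $G$ of degree at least $k_0$.
\end{theorem}

Graphs of degree at most two satisfy the conjecture, and each degree $k\ge3$
admits only finitely many distance-regular graphs~\cite{bdkm}. So the conjecture
has at most finitely many distance-regular counterexamples. The same follows for
strongly regular graphs, the disconnected ones being unions of cliques.

The conjecture is now known to be false in general~\cite{openai}, although
$\chi(G)=O(h(G))$ is true~\cite{norin-steiner}. It holds for almost all
graphs~\cite{bce}, for line graphs~\cite{reed-seymour}, and for complements of
Kneser graphs~\cite{xu-zhou}. The Hadwiger number of pseudorandom graphs is known
up to a constant factor in a wide range~\cite{kn}. Estimates of that precision
cannot prove Theorem~\ref{thm:main}, since for the densest strongly regular
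graphs our upper bound on $\chi$ and our lower bound on $h$ are the same integer.

\subsection{Connected matchings}
The counterexamples of~\cite{openai} have triangle-free complements, so they have
$\chi\ge n/2$. Before their discovery, Costa, Luu, Wood and Yip~\cite{clwy} had
examined complements of triangle-free strongly regular graphs as candidates. They
proved the conjecture for complements of graphs of girth at least five and, by
individual arguments, for the complements of the Clebsch, Gewirtz, Mesner and
Higman--Sims graphs. The next theorem covers the complement of every large
primitive triangle-free strongly regular graph, should such graphs exist.

\begin{theorem}\label{thm:matching}
Let $F$ be a graph on $n$ vertices with maximum degree at most $n^{4/5}$, in which
any two nonadjacent vertices have at most $\sqrt n$ common neighbors. If $n$ is
sufficiently large, then the complement of $F$ has a complete minor of order
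$\ceil{n/2}$ whose branch sets have at most two vertices.
\end{theorem}

The value $\sqrt n$ is what we need: for triangle-free strongly regular graphs
the Krein condition gives $\mu<\sqrt n$ but allows $\mu\sim\sqrt n$. At this value
a random perfect matching contains linearly many pairs of edges that fail to
touch. The theorems on conflict-free matchings in~\cite{dp,gjkkl} produce almost
perfect matchings, whereas we need an exact count.

\subsection{Organization and conventions}
Section~\ref{sec:small} treats distance-regular graphs with small $\mu$.
Section~\ref{sec:large} reduces the remaining cases to complements of sparse
strongly regular graphs. We prove Theorem~\ref{thm:matching} in
Section~\ref{sec:matching} and complete the proof of Theorem~\ref{thm:main} in
Section~\ref{sec:srg}.

Throughout, the degree of $G$ is assumed to be large, and asymptotic notation
refers to this degree tending to infinity, with absolute implied constants.
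Logarithms are natural, and $N(x)$ is the set of neighbors of $x$. Complete
graphs satisfy the conjecture, so we assume $D\ge2$. Standard facts on
distance-regular and strongly regular graphs are taken from~\cite{bcn,bvm}. Our
general lower bound on $h$ is the following.

\begin{theorem}[Kostochka~\cite{kostochka}, Thomason~\cite{thomason}]\label{thm:kt}
There is $c_0>0$ such that every graph of average degree $d\ge2$ has Hadwiger
number at least $c_0d/\sqrt{\log d}$.
\end{theorem}

\section{Contracting stars when $\mu$ is small}\label{sec:small}

Let $G$ be distance-regular and put $L=(\log k)^2$. If $x,v,y$ is an induced path,
then $x$ and $y$ each have $\lambda$ neighbors among the other $k-2$ vertices of
$N(v)$, and they share at most $\mu-1$ of them. Hence
\begin{equation}\label{eq:lambda}
\lambda\le (k+\mu)/2 .
\end{equation}
We use random star contraction, as in K\"uhn and Osthus~\cite{ko}.

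\begin{proposition}\label{prop:small}
If $\mu\le k/L$ then $h(G)\ge k+1\ge\chi(G)$.
\end{proposition}

\begin{proof}
Put $b=(\log k)^{3/4}$. Each vertex becomes a \emph{center} with probability
$1/b$, and each vertex \emph{marks} each of its neighbors with probability
$b/(4k)$, all choices being independent. A non-center $u$ is \emph{attached} to
$x$ if $x$ is the only center marked by $u$. Contract every center with the
vertices attached to it, and delete all other vertices.

A \emph{link} is an ordered induced path $(x,u,v,y)$. By~\eqref{eq:lambda} there
are at least $nk(k-1-\lambda)(k-1-\lambda-\mu)\ge nk^3/9$ links. A link is
\emph{realized} if $u$ is attached to $x$ and $v$ is attached to $y$.

Fix a link. With probability $1/(16k^2)$, the vertices $x,y$ are centers, $u$
marks $x$, and $v$ marks $y$. Condition on this event. The probability that $u$ or
$v$ is a center or marks a second center is at most $2/b+1/2$. Among the other
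links $(x,u',v',y)$, at most $2\mu$ have $u'=u$ or $v'=v$, and there are at most
$k\mu$ in all. So one of them is realized with probability at most
$2\mu b/k+\mu b^2/k=o(1)$. With conditional probability at least $1/4$, therefore,
our link is the unique realized link from $x$ to $y$.

Thus the expected degree sum of the minor is at least $nk/576$, while its expected
number of vertices is $n/b$. Some outcome has average degree at least $bk/576$,
and Theorem~\ref{thm:kt} gives $h(G)=\Omega(k(\log k)^{1/4})$.
\end{proof}

\section{Pseudorandomness when $\mu$ is large}\label{sec:large}

In this section we assume $\mu>k/L$. Let $\theta_1$ be the second largest
eigenvalue of $G$, with multiplicity $f$ and standard sequence $u_0=1$,
$u_1=\theta_1/k$, $u_2,\dots,u_D$. There are unit vectors $v_y\in\mathbb R^f$ with
$\langle v_y,v_z\rangle=u_i$ whenever $y$ and $z$ are at distance $i$. The sequence
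$(u_i)$ is decreasing~\cite[Lemma~13.2.1]{godsil}, and its recurrence gives
\begin{equation}\label{eq:cos}
b_1(u_1-u_2)=(1+\theta_1)(1-u_1).
\end{equation}

\subsection{Bounding the diameter}
Park, Koolen and Markowsky~\cite{pkm} showed that if $D\ge6$ and $k/\mu$ is
bounded, then so is $k$. We need to let $k/\mu$ grow. The first step below is
theirs.

\begin{lemma}\label{lem:diam}
We have $D\le5$, and consequently $n\le 6kL^4$.
\end{lemma}

\begin{proof}
The second claim follows from the first because $b_i/c_{i+1}\le L$ for $i\ge1$.

Suppose $D\ge6$. Then $G$ has two disjoint balls of radius two with no edges
between them. Each contains a bipartite subgraph with degrees $b_1$ and $\mu$ on
its two sides, so $\theta_1\ge\sqrt{b_1\mu}$ by interlacing. Put $\delta_j=1-u_j$
and $\delta=\delta_1$. By~\eqref{eq:cos} and monotonicity,
$|\delta_j-\delta|\ge\delta/\sqrt L$ for $j=0,2,3$. By the triangle inequality for
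the vectors $v_y$, we have $\delta_j\le j^2\delta$.

For a matrix $X$, let $\gamma(X)$ be the least value of
$\max_z\|p_z\|\max_y\|q_y\|$ over all representations
$X_{zy}=\langle p_z,q_y\rangle$. This norm is submultiplicative under the entrywise
product $\circ$. The sum of the singular values of an $a\times a'$ matrix $X$ is
at most $\gamma(X)\sqrt{aa'}$.

Fix a vertex $x$. Consider matrices with rows indexed by $z\in N(x)$ and columns
indexed by the at most $3kL$ vertices $y$ within distance two of $x$. The vectors
$w_y=v_y-v_x$ satisfy $\|w_y\|^2\le8\delta$, so the matrix
\[
X_{zy}=1-\langle v_z,v_y\rangle
 =\tfrac12\|w_z\|^2+\tfrac12\|w_y\|^2-\langle w_z,w_y\rangle
\]
has $\gamma(X)\le16\delta$. The corresponding submatrix $B$ of the adjacency matrix
is the entrywise product of the three matrices $(X-\delta_jJ)/(\delta-\delta_j)$,
$j=0,2,3$, where $J$ is the all-ones matrix. Hence $\gamma(B)\le(25\sqrt L)^3$, and
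the singular values of $B$ sum to at most $KL^2k$ for an absolute constant $K$.

The matrix $H=BB^{T}/k$ has diagonal entries $1$ and off-diagonal entries
$\alpha=\lambda/k$ or $\beta=\mu/k$. Since $\mu\le b_2\le k-\mu$,
inequality~\eqref{eq:lambda} gives $\alpha,\beta\le3/4$. Split the spectral
decomposition of $H$ as $H_1+H_2$, where $H_1$ comes from the singular values of
$B$ that are at least $k/(64KL^2)$. Both parts are positive semidefinite, $H_1$ has
rank $O(L^4)$, and $\tr H_2\le k/64$. Now
\begin{align*}
(1-\alpha)(1-\beta)I&=(H-\alpha J)\circ(H-\beta J)\\
&=(H_1-\alpha J)\circ(H_1-\beta J)+H_2\circ(H+H_1)-(\alpha+\beta)H_2 .
\end{align*}
The first term in the last line has rank $O(L^8)$. The second is positive
semidefinite with trace at most $k/32$, and the third is negative semidefinite.
Taking the trace over the kernel of the first term, we obtain
$(k-O(L^8))/16\le k/32$, a contradiction.
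\end{proof}

\subsection{Coloring}
Let $F$ be the complement of $G$. Denote its degree by $\ell$ and its least
eigenvalue by $-m=-1-\theta_1$. Define $p$ and $\xi$ by
\[
p=\ell/n=n^{-1/\xi}.
\]

\begin{lemma}\label{lem:greedy}
For every integer $t\ge0$, each set of more than $m/(p^t(1-p))$ vertices contains
a clique of $F$ of order $t+1$. Consequently,
\begin{equation}\label{eq:chi}
\chi(G)\le\frac n{t+1}+\frac m{p^t(1-p)} .
\end{equation}
\end{lemma}

\begin{proof}
The average degree of $F$ on a nonempty set $S$ is at least $p|S|-m$. Pass $t$
times to the neighborhood of a vertex of maximum degree. At least
$p^t|S|-m/(1-p)>0$ vertices remain, which gives the clique. For~\eqref{eq:chi},
remove such cliques as long as possible and give each remaining vertex its own
color.
\end{proof}

\begin{proposition}\label{prop:reduce}
There is an absolute constant $C_0$ such that $h(G)\ge\chi(G)$ unless
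\begin{equation}\label{eq:sparse}
\xi<C_0\sqrt{\log n},\qquad\text{that is,}\qquad p<\exp(-\sqrt{\log n}/C_0).
\end{equation}
\end{proposition}

\begin{proof}
The vectors $v_z$, $z\in N(x)$, are distinct and have at most two mutual inner
products. The absolute bound for two-distance sets gives $k\le f(f+3)/2$, so
$f\ge\sqrt k$. As the squares of the eigenvalues of $G$ sum to $nk$, we get
$m\le 1+n^{3/4}$. By Lemma~\ref{lem:diam}, $1-p=(k+1)/n\ge1/(6L^4)$. Taking
$t=\lfloor\xi/10\rfloor$ in~\eqref{eq:chi} gives
\[
\chi(G)\le10n/\xi+n^{0.9}.
\]
On the other hand, $h(G)\ge c_0k/\sqrt{\log n}$, and $n^{0.9}$ is negligible in
comparison. If $p\ge1/2$, then $\log(1/p)\le2(k+1)/n$, so
$n/\xi=O(k/\log n)$ and we are done. If $p<1/2$, then $k\ge n/3$, and we are done
provided $\xi\ge(60/c_0)\sqrt{\log n}$.
\end{proof}

\section{Proof of the matching theorem}\label{sec:matching}

Let $F$ be as in Theorem~\ref{thm:matching} and let $G$ be its complement. For an
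edge $e$ of $G$, let $M(e)$ be the set of common $F$-neighbors of its ends, so
$|M(e)|\le\sqrt n$. Two edges $e,e'$ of $G$ \emph{conflict} if $e'\subseteq M(e)$.
This relation is symmetric, and it holds exactly when $e$ and $e'$ are disjoint
and no edge of $G$ joins them.

Put $s=\lfloor n^{1/100}\rfloor$. The degree bound lets us choose greedily a clique
$R$ of $G$ such that $1\le|R|\le2s$ and $n-|R|=2sN$ for an integer $N$. It suffices
to find a perfect matching of $G-R$ that has no conflicts and whose edges satisfy
$M(e)\cap R=\emptyset$. Its edges and the vertices of $R$ then form
$(n+|R|)/2\ge\ceil{n/2}$ branch sets.

We divide the vertices into small batches and match one batch at a time. Let
$I_1=\{1,\dots,\lfloor N/2\rfloor\}$ and $I_2=\{1,\dots,N\}\setminus I_1$.

\begin{lemma}\label{lem:batches}
The vertices outside $R$ can be partitioned into batches $B_i=P_i\cup Q_i$,
$1\le i\le N$, with $|P_i|=|Q_i|=s$, such that the following hold.
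\begin{enumerate}
\item[(a)] Each set $N_F(v)$, and the set $\bigcup_{v\in R}N_F(v)$, meets every
batch in at most $20$ vertices.
\item[(b)] For $i\ne j$, the union of the sets $M(e)$ over the edges
$e\subseteq B_i$ of $G$ meets $B_j$ in at most $20$ vertices.
\item[(c)] For an edge $e$ of $G$, put $n_i(e)=|M(e)\cap P_i|\,|M(e)\cap Q_i|$. Then
$\sum_{i\in I}n_i(e)\le(1/4+o(1))s$ for $I=I_1$ and for $I=I_2$, uniformly in $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the partition uniformly at random. A given set of at most $2sn^{4/5}$
vertices meets a given batch in $20$ or more vertices with probability at most
$(8s^2n^{-1/5})^{20}=o(n^{-3})$. The same estimate holds after conditioning on
another batch. So (a) and (b) hold with probability $1-o(1)$.

For (c), the expected value of the sum is at most
$(1+o(1))|I|s^2|M(e)|^2/n^2\le(1/4+o(1))s$. The intersection sizes of $M(e)$ with
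the sets $P_i,Q_i$ are multivariate hypergeometric, hence negatively associated.
So are the variables $\min\{n_i(e),100\}$, which are increasing functions of
disjoint groups of them. The Chernoff bound for negatively associated
variables~\cite{dr} shows that their sum exceeds its mean by $s^{2/3}$ with
probability $\exp(-\Omega(s^{1/3}))$. Under (a) the truncation has no effect, and
a union bound over $e$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Fix batches as in Lemma~\ref{lem:batches}. A \emph{candidate} of batch $i$ is an
edge $e$ of $G$ between $P_i$ and $Q_i$ with $M(e)\cap(R\cup B_i)=\emptyset$.
Candidates of the same batch do not conflict. By (a), each vertex of $B_i$ lies in
$s-O(1)$ candidates. Define
\[
(d_i,q_i)=\begin{cases}(2/3,\ \exp(-3/8))&\text{if }i\in I_1,\\
(1/4,\ \exp(-11/8))&\text{if }i\in I_2,\end{cases}
\]
and let $\eps=1/2000$. In both cases $q_i-3\eps>d_i$.

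Process the batches in order. A candidate is \emph{alive} as long as it conflicts
with no chosen edge. At step $i$, find $\ceil{d_is}$ disjoint perfect matchings of
$B_i$ consisting of live candidates, and choose one of them uniformly at random.
If there are no such matchings, \emph{abort}, and choose nothing at this or any
later step. We must show that with positive probability the process does not abort.

Let $e$ be a candidate of batch $j$ and let $i<j$. Whatever the past, step $i$
chooses any given edge with probability at most $1/(d_is)$. So it kills $e$ with
probability at most $\rho_i(e)=n_i(e)/(d_is)=O(1/s)$. By (c), the numbers
$\rho_i(e)$ sum to at most $3/8+o(1)$ over $I_1$ and to at most $1+o(1)$ over
$I_2$. Therefore
\[
\prod_{i<j}(1-\rho_i(e))\ge q_j-o(1).
\]

Fix a set $\mathcal E$ of candidates of batch $j$. For $0\le i<j$ put
\[
Z_i=\sum_{\substack{e\in\mathcal E\\ e\text{ alive after step }i}}\
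\prod_{i<i'<j}(1-\rho_{i'}(e)).
\]
This is a submartingale, $Z_0\ge(q_j-o(1))|\mathcal E|$, and $Z_{j-1}$ counts the
members of $\mathcal E$ that are alive at step $j$. Let $\Lambda_i$ be the total
weight that the members killed at step $i$ would have had in $Z_i$. Then
$Z_i-\E[Z_i\mid\text{past}]=\E[\Lambda_i\mid\text{past}]-\Lambda_i$. By (b) we have
$0\le\Lambda_i\le100$, and the conditional expectations of the $\Lambda_i$ sum to at
most $2|\mathcal E|$. So their conditional variances sum to at most
$200|\mathcal E|$. Freedman's inequality~\cite{freedman} gives
\[
\Pr\bigl[Z_{j-1}<(q_j-\eps)|\mathcal E|\bigr]\le\exp(-\Omega(|\mathcal E|)).
\]

Apply this to the candidates at each single vertex, and to the candidates between
each of the at most $4^s$ pairs $X\subseteq P_j$, $Y\subseteq Q_j$ with
$|X|,|Y|\ge\eps s$. With probability $1-o(1)$, for every $j$, the graph of live
candidates at step $j$ has minimum degree at least $(q_j-2\eps)s$, and has
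$e(X,Y)\ge(q_j-2\eps)|X||Y|$ edges between all such $X$ and $Y$.

Put $d=\ceil{d_js}\le(q_j-3\eps)s$. By the max-flow min-cut theorem, this bipartite
graph has a $d$-regular spanning subgraph provided
\[
e(X,Y)\ge d(|X|+|Y|-s)\qquad\text{for all }X\subseteq P_j,\ Y\subseteq Q_j .
\]
If $|X|,|Y|\ge\eps s$, this follows from $|X||Y|\ge s(|X|+|Y|-s)$. If, say,
$|X|<\eps s$ and the right side is positive, then $|Y|>(1-\eps)s$. Each vertex of
$X$ then has at least $d$ neighbors in $Y$, and the inequality again holds. A
$d$-regular bipartite graph splits into $d$ perfect matchings, so the process does
not abort.
\end{proof}

\section{Complements of sparse strongly regular graphs}\label{sec:srg}

We return to Theorem~\ref{thm:main}. By Propositions~\ref{prop:small}
and~\ref{prop:reduce} we may assume~\eqref{eq:sparse}. Then $k>n/2$, so $G$ has
diameter two and its complement $F$ is strongly regular. If $F$ is disconnected,
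then $G$ is complete multipartite and contains a clique of order $\chi(G)$. We
therefore assume that $F$ is primitive.

\emph{From now on, $\lambda$ and $\mu$ denote the parameters of $F$.}

\subsection{Bounds on the parameters}
The eigenvalues of $F$ are $\ell>r>0>-m$. They are integers, since $F$ is too sparse
to be a conference graph. Put $\theta=\max\{r,m\}$. We use the identities
\[
rm=\ell-\mu,\qquad r-m=\lambda-\mu,\qquad \mu(n-\ell-1)=\ell(\ell-\lambda-1),
\]
and the Krein condition, in the form
\begin{equation}\label{eq:krein}
(m-1)(rm+m-\mu)\le(\ell-m)(r+1)^2 .
\end{equation}

\begin{lemma}\label{lem:param}
We have $\mu\le2p^2n$, $\ \theta^2\le pn^{3/2}$, and $m\le3\ell^{2/3}$. If
$\lambda=0$, then $\mu<\sqrt n$ and $\ell\le n^{3/4}$.
\end{lemma}

\begin{proof}
The bound on $\mu$ follows from the third identity. The bound on $\theta$ is
Pyber's~\cite{pyber}: both multiplicities are at least $\sqrt n$ by the absolute
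bound, and the squares of the eigenvalues sum to $n\ell$. Next, $\mu\le\ell/4$, so
$rm-\mu\ge\ell/2$, and~\eqref{eq:krein} gives $m\le1+2(r+1)^2\le9r^2$. Hence
$m^3\le9\ell^2$.

If $\lambda=0$, then $m=r+\mu$, and~\eqref{eq:krein} reduces to $m+1\le(r+1)^2$. So
$\mu<(r+1)^2$. Also $\ell>\mu(r+1)$ and $n\ge\ell^2/\mu$. Therefore
$n>\mu(r+1)^2>\mu^2$ and $\ell^2\le\mu n\le n^{3/2}$.
\end{proof}

Let $C_1$ be a large absolute constant, to be specified in
Lemma~\ref{lem:color}. We first deal with the sparsest graphs.

\begin{proposition}\label{prop:sparsest}
If $\lambda=0$ or $p\le C_1n^{-1/4}$, then $h(G)\ge\chi(G)$.
\end{proposition}

\begin{proof}
\emph{Case 1.} Suppose $\lambda=0$. By Lemma~\ref{lem:param} and
Theorem~\ref{thm:matching}, $h(G)\ge\ceil{n/2}$. The graph $F$ is $\ell$-regular
and, having diameter two, is $\ell$-edge-connected~\cite{plesnik}. By the
Tutte--Berge formula it has a matching that misses at most one vertex. So
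$\chi(G)\le\ceil{n/2}$.

\emph{Case 2.} Suppose $\lambda\ge1$ and $p\le C_1n^{-1/4}$. The triangles of $F$
form a regular $3$-uniform hypergraph of degree $\ell\lambda/2$ with codegrees at
most $\lambda$. Pippenger's theorem~\cite{ps} states that a regular hypergraph of
fixed uniformity whose codegrees are negligible compared with its degree has a
matching covering all but $o(n)$ vertices. Thus $\chi(G)\le(1/3+o(1))n$.

Put $\eta=1/(24C_1^4)$. Choose at random $\lfloor\eta n\rfloor$ disjoint pairs, and
split all but at most two of the other vertices randomly into triples. This gives
$(1+\eta)n/3-O(1)$ parts. In expectation, $O(pn)=o(n)$ of them are disconnected in
$G$. A part that is connected in $G$ has at most $\mu\le2C_1^2\sqrt n$ common
$F$-neighbors. So the expected number of pairs of connected parts that are not
joined in $G$ is at most
\[
(\eta n)^2(\mu/n)^2+O\bigl(n^2(\mu/n)^3\bigr)\le\eta n/6+o(n).
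\]
Deleting the disconnected parts and one part from each such pair, we obtain
$h(G)\ge(1/3+\eta/6-o(1))n$.
\end{proof}

In the remaining case $\lambda\ge1$ and $p>C_1n^{-1/4}$. Define an integer $t$ by
\[
t=3\ \text{ if }\xi\le8,\qquad t=4\ \text{ if }8<\xi\le\tfrac{27}2,\qquad
3t-\tfrac32<\xi\le3t+\tfrac32\ \text{ otherwise.}
\]
By~\eqref{eq:sparse}, $t=O(\sqrt{\log n})$, and $t^ap\to0$ for every fixed $a$. We
shall prove
\[
\chi(G)\le\ceil{n/t}\le h(G),
\]
which completes the proof of Theorem~\ref{thm:main}.

\subsection{Bound on $\chi$}
A graph is \emph{$(p,\beta)$-bijumbled} if
$\bigl|e(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}$ for all vertex sets $X,Y$. By the
expander mixing lemma, $F$ and its induced subgraphs are $(p,\theta)$-bijumbled.

\begin{theorem}[Morris~\cite{morris}]\label{thm:morris}
For each $t\ge3$ there is $\eps_t>0$ with the following property. Every
$(p,\beta)$-bijumbled graph on $n$ vertices with $t\mid n$, $p>0$, minimum degree at
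least $pn/2$, and $\beta\le\eps_tp^{t-1}n$ can be partitioned into cliques of
order $t$.
\end{theorem}

\begin{lemma}\label{lem:color}
If $C_1$ is large enough, then $\chi(G)\le\ceil{n/t}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:chi}, the conclusion holds whenever
\begin{equation}\label{eq:left}
2mp^{-t}\le n/(t(t+1)).
\end{equation}
If $t\ge5$, Lemma~\ref{lem:param} gives
$2mp^{-t}\le6np^{(\xi+2-3t)/3}\le6np^{1/6}$, and~\eqref{eq:left} follows.

Let $t\in\{3,4\}$ and put $\eps=\min\{\eps_3,\eps_4,1/2\}/2$. Both $p^{3t-5}n$ and
$p^{2t-2}n$ are at least $C_1^4$: for $t=3$ this is our assumption on $p$, and for
$t=4$ it follows from $p>n^{-1/8}$. Choose $C_1$ with $C_1^4\ge40/\eps^3$. Then
$m\le3(pn)^{2/3}\le\eps p^{t-1}n$.

If $r>\eps p^{t-1}n$, then $m\le\ell/r<p^{2-t}/\eps$, and~\eqref{eq:left} holds.
Otherwise $\theta\le\eps p^{t-1}n$. By Lemma~\ref{lem:greedy}, $F$ contains a clique
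of order $t$. Remove a clique whose order is the residue of $n$ modulo $t$, and
apply Theorem~\ref{thm:morris} to the rest of $F$. This partitions $F$ into
$\ceil{n/t}$ cliques.
\end{proof}

\subsection{Bound on $h$}
We use the local lemma for random bijections.

\begin{lemma}[Lu, Sz\'ekely~\cite{ls}]\label{lem:lll}
Place a set of vertices on an equal number of positions by a uniformly random
bijection. Consider a family of events, each prescribing the vertices at some set of
at most $w$ positions. Suppose that, for each position and for each vertex, the
probabilities of the events involving it sum to at most $1/(8w)$. Then with positive
probability none of the events occurs.
\end{lemma}

Indeed, it is shown in~\cite{ls} that joining incompatible events gives a negative
dependency graph. Incompatible events share a position or a vertex, so the
probabilities in each neighborhood sum to at most $1/4$.

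\begin{lemma}\label{lem:moment}
Let $|S|\le2p^2n$. Choose vertices $c,c'$ independently and uniformly, and put
$S'=S\cap N_F(c)$. Let $S^*=S'$ if $t=3$, and $S^*=S'\cap N_F(c')$ if $t\ge4$. Then
$n\,\E(|S^*|/n)^t=o(1/t)$.
\end{lemma}

\begin{proof}
Put $\sigma=2p^2$, $y=|S|/n$ and $Y=|S'|/n$. Applying the adjacency matrix of $F$ to
the indicator vector of $S$ shows that $\E(Y-py)^2\le(\theta/n)^2y$. If $Y>2py$,
then $Y^t\le4(Y-py)^2\sigma^{t-2}$. By Lemma~\ref{lem:param}, therefore,
\begin{equation}\label{eq:moment}
\E Y^t\le(2py)^t+4pn^{-1/2}\sigma^{t-1}.
\end{equation}
Recall that $n=p^{-\xi}$. For $t=3$ we have $\xi\le8$, so
\[
n\,\E Y^3\le64p^{9-\xi}+16p^{5-\xi/2}\le80p .
\]
For $t\ge4$, apply~\eqref{eq:moment} to $S'$ and then to $S$. This gives
\[
n\,\E(|S^*|/n)^t\le8^tp^{4t-\xi}+2^{t+2}p^{2t-1-\xi/2}\le2(8p^{1/16})^t,
\]
because $\xi\le3t+3/2$ makes both exponents of $p$ at least $t/16$.
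\end{proof}

\begin{lemma}\label{lem:minor}
We have $h(G)\ge\ceil{n/t}$.
\end{lemma}

\begin{proof}
Fix a vertex $v_0$ and place the other vertices at random on $n-1$ positions. Among
the positions, fix $\lfloor(n-1)/t\rfloor$ disjoint \emph{blocks} of size $t$. The
bad events are the following assignments of vertices to one or two blocks:
\begin{enumerate}
\item[(i)] a block receives a set that is disconnected in $G$;
\item[(ii)] a block receives a subset of $N_F(v_0)$;
\item[(iii)] two blocks receive sets that are connected in $G$ but are not joined
by an edge of $G$.
\end{enumerate}
If none occurs, then the blocks and $\{v_0\}$ are $\ceil{n/t}$ branch sets.

We apply Lemma~\ref{lem:lll} with $w=2t$. Condition on a vertex $a$ occupying a
given position of a block $T$. It suffices to show that the conditional
probabilities of the bad events involving $T$ sum to $o(1/t)$, since the sums in
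Lemma~\ref{lem:lll} are bounded by averages of such sums.

In (i), $T$ contains an $F$-neighbor of $a$. In (ii), a second position of $T$
holds an $F$-neighbor of $v_0$. Together these contribute $O(tp)=o(1/t)$.

In (iii), one of the other $t-1$ positions of $T$ holds a $G$-neighbor $b$ of $a$.
The set $S=N_F(a)\cap N_F(b)$ has size $\mu\le2p^2n$. Let $c$, and also $c'$ if
$t\ge4$, be the vertices at further positions of $T$. The second block must lie
inside the set $S^*$ of Lemma~\ref{lem:moment}. As $t^2=o(n)$, the probability of
any assignment to at most $2t$ further positions is at most twice its value under
independent uniform choices. There are at most $n/t$ choices for the second block,
so the events (iii) contribute at most
\[
\frac nt\cdot t\cdot2\max_b\E(|S^*|/n)^t=o(1/t).\qedhere
\]
\end{proof}

\section{Conclusion and open problems}

We have shown that Hadwiger's conjecture, although false in general, holds for
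distance-regular graphs with at most finitely many exceptions. Our proof does not
show that there are no exceptions, and we have not computed $k_0$. We know of no
distance-regular counterexample.

Theorem~\ref{thm:matching} shows that the complement of a large graph with $h<n/2$
has either a vertex of degree greater than $n^{4/5}$ or two nonadjacent vertices
with more than $\sqrt n$ common neighbors. Some restriction of this kind is
necessary by~\cite{openai}. We do not know whether the exponent $1/2$ can be
increased.

Finally, we ask whether Theorem~\ref{thm:main} extends to the graphs of arbitrary
symmetric association schemes.

\end{document}
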